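\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IF}{\mathbb F}
\newcommand{\IH}{\mathbb H}
\newcommand{\IT}{\mathbb T}
\newcommand{\fr}{\mathfrak}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
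\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title[Preserving parallel pairs for group invariant norms]{Linear maps preserving parallel pairs\\ with respect to group invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact connected group acting irreducibly on a finite dimensional space. Call $K$ rigid if, for every $K$-invariant norm that is not strictly convex, each linear bijection preserving parallel pairs is a multiple of a unitary map. All rigid groups on complex spaces are determined. On real spaces a necessary and sufficient condition is obtained, and it is worked out for isotropy representations of symmetric spaces and for absolutely irreducible simple groups. We also give an exact condition for the preservers to be multiples of isometries.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\|\cdot\|)$ be a normed space over $\IF=\IC$ or $\IR$ with $2\le\dim V<\infty$, and let $\IT=\{\mu\in\IF:|\mu|=1\}$. Vectors $x,y\in V$ form a \emph{triangle equality attaining (TEA) pair} if $\|x+y\|=\|x\|+\|y\|$. They are \emph{parallel} if $(x,\mu y)$ is a TEA pair for some $\mu\in\IT$. A linear map $T$ \emph{preserves parallel pairs} if it sends parallel vectors to parallel vectors; nothing is assumed in the reverse direction. Multiples of isometries have this property, and for a strictly convex norm so does every linear map. The basic question is whether, for a norm that is not strictly convex, a bijective preserver has to be a multiple of an isometry.

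\medskip
So far the question has been answered for particular norms. Kuzma, Li, Poon and Singla \cite{KLPS} gave a positive answer for the Ky-Fan $k$-norms, $k>1$, on square matrices. They asked about rectangular matrices, quaternion matrices and general unitarily invariant norms. There are also results for the spectral norm \cite{LTWW1}, the $\ell_p$-norms \cite{LTWW2}, the $k$-numerical radius \cite{KLPS2}, polyhedral norms \cite{MMPS} and several classes of $C^*$-algebras \cite{LTWW3}. Li, Tsai, Wang and Wong \cite{LTWW1} proposed the project of finding the norms for which the answer is positive.

\medskip
In this paper we use no information about the norm other than its symmetries. Fix an inner product on $V$, with Euclidean norm $|\cdot|$ and unitary group $\Un(V)$ (the orthogonal group if $\IF=\IR$). Throughout,
\begin{center}
\emph{$K\subseteq\Un(V)$ is a compact connected group acting irreducibly on $V$,}
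\end{center}
and $\fr k$ is its Lie algebra. We call $K$ simple if $\fr k$ is simple. Since $\IT K$ is irreducible over $\IR$, its invariant inner product is unique up to a factor. Hence all linear isometries of a $K$-invariant norm are unitary. A nonzero multiple of a unitary map will be called \emph{conformal}.

\begin{definition}
The group $K$ is \emph{rigid} if, for every $K$-invariant norm that is not strictly convex, every bijective linear map preserving parallel pairs is conformal.
\end{definition}

For a rigid group, a single segment on the unit sphere, however short, forces the bijective preservers to form a compact group modulo scalars. Whether they must be multiples of isometries then depends only on the compact groups containing $K$; see Proposition~\ref{prop:isom}.

In Section~\ref{sec:complex} we classify the rigid groups on complex spaces. For instance, a simple group is rigid on every irreducible module that is not self-dual, whereas the only rigid semisimple groups that are not simple are those of unitary equivalence of matrices. In Section~\ref{sec:real} we determine, in the real case, which linear bijections preserve the parallel pairs of some $K$-invariant norm that is not strictly convex. We deduce that the isotropy group of every irreducible symmetric space is rigid, and we list the absolutely irreducible simple groups that are not. The questions from \cite{KLPS} mentioned above are special cases.

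\medskip
The use of overgroups in preserver problems goes back to Dynkin \cite{Dy}; see \cite{DL,Gu}. It does not apply directly here. The preservers form only a semigroup, and parallelism is not an algebraic condition, so the Zariski closure of this semigroup need not consist of preservers. We link the two through limit maps of least rank, as Goldsheid and Margulis \cite{GM} did for products of random matrices. We then use two results of Gichev \cite{Gi} on the zeros of eigenfunctions of the Laplacian.

\section{Results on complex spaces}\label{sec:complex}

Suppose $\IF=\IC$. Replacing $K$ by its commutator subgroup does not change $\IT K$. We may and will assume that $K\subseteq \SU(V)$, so that $K$ is semisimple. Let $\Sp(n)\subseteq\SU(2n)$ be the compact symplectic group. Let $\Delta_{n,d}$ be the irreducible module of $\Spin(2n+1)$ with highest weight $(d/2,\dots,d/2)$; thus $\Delta_{n,1}$ is the spin module. Our main result is the following classification.

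\begin{theorem}\label{thm:complex}
A compact connected irreducible group $K\subseteq\SU(V)$ is rigid if and only if it preserves no nonzero symmetric bilinear form on $V$ and one of the following holds.
\begin{itemize}
\item[{\rm (a)}] $V=\IC^m\otimes\IC^n$ and $K=\SU(m)\otimes\SU(n)$, where $m,n\ge2$.
\item[{\rm (b)}] $K$ is simple, and it is neither $\Sp(n)$ acting on $\Sym^d\IC^{2n}$ with $n,d\ge2$, nor $\Spin(2n+1)$ acting on $\Delta_{n,d}$ with $n\ge3$, $d\ge1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:complex}
Let $T$ be a bijective linear map preserving the parallel pairs of a $K$-invariant norm that is not strictly convex.
\begin{itemize}
\item[{\rm (a)}] If $K$ is simple and the module $V$ is not self-dual, then $T$ is conformal. If moreover $K$ is a maximal closed connected subgroup of $\SU(V)$, then $T$ is a scalar multiple of an element of $K$.
\item[{\rm (b)}] If $V$ is the space of $m\times n$ matrices, $(m,n)\ne(2,2)$, and the norm is unitarily invariant, then $T$ has the form $X\mapsto cU_1XU_2$ or (if $m=n$) $X\mapsto cU_1X^tU_2$, with $c>0$ and $U_1,U_2$ unitary.
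\end{itemize}
\end{corollary}

By \cite{Dy}, the maximality in (a) holds outside an explicit list. It holds, for example, for $\SU(n)$ acting on $\Sym^d\IC^n$ with $n\ge3$, $d\ge2$, and on $\bigwedge^d\IC^n$ with $2\le d<n/2$.

For a $K$-invariant norm, let $\Gamma$ denote the semigroup of bijective linear maps preserving parallel pairs. The proof of Theorem~\ref{thm:complex} has three parts.

{\bf Step 1.} To a semigroup containing $K$ we attach a compact group acting on a subspace. If this action is not transitive on lines, we construct a norm for which the semigroup consists of preservers. If it is transitive, we obtain a strictly convex subspace.

{\bf Step 2.} We list the possible Zariski closures of $\Gamma$.

{\bf Step 3.} We show that the Lie algebra of the Zariski closure is complex only for strictly convex norms. The few remaining cases are then treated directly.

\subsection{Semigroups of preservers}
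In this subsection $\IF$ is $\IC$ or $\IR$. Recall that $(x,y)$ is a TEA pair if and only if $f(x)=\|x\|$ and $f(y)=\|y\|$ for some functional $f$ of norm one. In that case any two nonnegative combinations of $x,y$ form a TEA pair. A norm fails to be strictly convex if and only if it has a linearly independent TEA pair. Limits of parallel pairs are parallel, and likewise for TEA pairs.

Write $P(x)$ for the set of vectors parallel to $x$. If $x$ is a smooth point with norming functional $f$, then
\begin{equation}\label{eq:smooth}
P(x)=\{y:|f(y)|=\|y\|\}.
\end{equation}
In particular, every subspace of dimension two contains a pair that is not parallel.

\begin{lemma}\label{lem:trans}
Let $E$ be a finite dimensional normed space. If some group of linear preservers of parallel pairs is transitive on the lines of $E$, then $E$ is strictly convex.
\end{lemma}

\begin{proof}
Choose $x$ and $f$ as in \eqref{eq:smooth}. Any two elements of $P(x)$ are parallel, and by transitivity the same is true of $P(y)$ for every $y\ne0$. So parallelism is an equivalence relation on the projective space of $E$. The class of $x$ is homeomorphic to the compact convex set $F=\{y:f(y)=\|y\|=1\}$, and its stabilizer acts transitively on it. A homeomorphism of $F$ preserves the relative boundary, by invariance of domain. Hence $F$ is a point, and only linearly dependent vectors are parallel.
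\end{proof}

Call a semigroup $S\subseteq\GL(V)$ \emph{admissible} if it contains $K$ and the nonzero scalars. Let $\overline S$ be its ordinary closure in $\End V$. Let $S^z$ be its closure in $\GL(V)$ for the \emph{real} Zariski topology. Then $S^z$ is a real algebraic group, and so a Lie group with finitely many components.

\begin{definition}\label{def:core}
Let $S$ be admissible, and let $\sigma$ be a nonzero element of $\overline S$ of least rank. Put
$$E=\sigma V,\qquad \cL=\{\tau\in\overline S:\tau V\subseteq E\}.$$
Let $\Sigma$ be the closure of $\{\tau|_E:\tau\in\cL\}$ in $\End E$, and let $C=\{A\in\Sigma:|\det A|=1\}$. We call $(E,C)$ a \emph{core} of $S$. We say that $S$ is \emph{round} if it has a core for which $C$ is transitive on the lines of $E$.
\end{definition}

\begin{lemma}\label{lem:core}
Use the notation of Definition~\ref{def:core}.
\begin{itemize}
\item[{\rm (a)}] $C$ is a compact group containing $\IT$, and $\Sigma=\IR C$. Moreover, $\sigma g|_E\in\IR C$ for all $g\in\overline{S^z}$.
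\item[{\rm (b)}] If $S^z$ contains a round admissible semigroup, then $C$ is transitive on the lines of $E$.
\end{itemize}
Consequently, roundness can be tested on any core, and $S$ is round if and only if $S^z$ is round.
\end{lemma}

\begin{proof}
(a) The set $\Sigma$ is a closed semigroup, stable under scalars. It is nonzero because $\sigma k|_E\ne0$ for some $k\in K$, by irreducibility. If $A\in\Sigma$, then $A\sigma\in\overline S$, so $A$ is zero or invertible by the choice of $\sigma$. Thus $|\det|$ has a positive minimum on the elements of $\Sigma$ of norm one, and $C$ is compact. A compact semigroup of invertible matrices is a group. Clearly $\IT\subseteq C$ and $\Sigma=\IR C$.

Let $C$ act on $\End E$ by left multiplication, and choose an invariant positive definite quadratic form $q$ with $q(I)=1$. The real polynomial invariants of a compact linear group separate its orbits. Here those of odd degree vanish, since $-I\in C$. Hence $\IR C$ is the real algebraic set defined by the equations $p(A)=q(A)^jp(I)$, where $p$ is a homogeneous invariant of degree $2j$. So the condition $\sigma g|_E\in\IR C$ passes from $S$ to $\overline{S^z}$.

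(b) Let $S'\subseteq S^z$ have a transitive core $(E',C')$ with $E'=\sigma'V$. Fix nonzero $e,e_1\in E$. By irreducibility there are $k_1,k_2\in K$ with $\sigma k_1\sigma'k_2e\ne0$. For $A'\in\IR C'$ we have $A'\sigma'\in\overline{S'}$, so (a) gives
$$\sigma k_1A'\sigma'k_2|_E\in\IR C.$$
For $A'=I$ this map is nonzero, hence invertible, so $\sigma k_1E'=E$. Choose $e'\in E'$ with $\sigma k_1e'=e_1$, and then $A'\in\IR C'$ with $A'\sigma'k_2e=e'$. The displayed element of $\IR C$ sends $e$ to $e_1$.
\end{proof}

\begin{proposition}\label{prop:dich}
Let $S$ be admissible.
\begin{itemize}
\item[{\rm (a)}] If $S$ is not round, there is a $K$-invariant norm, not strictly convex, whose TEA pairs (and hence parallel pairs) are preserved by every element of $S$.
\item[{\rm (b)}] Suppose $S$ is round and preserves the parallel pairs of a norm. Then some nonzero $\sigma\in\overline S$ has strictly convex range, and
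\begin{equation}\label{eq:wedge}
\sigma gx\wedge\sigma gy=0\qquad\text{for all $g\in S^z$ and all parallel $x,y$.}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Use the notation of Definition~\ref{def:core}.

(a) Fix a nonzero $e\in E$. The vectors $\sigma ke$, $k\in K$, span $E$ and lie in $\IR Ce$. So the convex hull of $Ce$ is the unit ball of a $C$-invariant norm $\rho$ on $E$. If $\rho$ were strictly convex, every unit vector would be an extreme point and would lie in $Ce$, making $S$ round. Thus $\rho$ is not strictly convex.

Choose a sequence $(\tau_j)$ dense among the elements of $\cL$ of norm one, and put
$$\|x\|=\sum_{j\ge1}2^{-j}\int_K\rho(\tau_jkx)\,dk .$$
This is $K$-invariant, and it is a norm by irreducibility. Since $\cL K=\cL$, a pair $(x,y)$ is TEA for $\|\cdot\|$ if and only if $(\tau x,\tau y)$ is TEA for $\rho$ for every $\tau\in\cL$. As $\cL S\subseteq\cL$, this condition is preserved by $S$. Finally, $\tau|_E\in\IR C$ for all $\tau\in\cL$. So every TEA pair of $\rho$ is a TEA pair of $\|\cdot\|$, and $\|\cdot\|$ is not strictly convex.

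(b) The elements of $C$ are limits of restrictions of preservers, so they preserve parallel pairs in $E$. By Lemma~\ref{lem:trans}, $E$ is strictly convex. This gives \eqref{eq:wedge} for $g\in S$, and the equation is polynomial in $g$.
\end{proof}

For algebraic groups, roundness can be read off from the restricted weights. We refer to \cite{Kn} for the structure theory and the classification of real Lie algebras used below. The identity component of a Lie group $G$ is written $G^0$.

Let $G$ be an admissible real algebraic group with Lie algebra $\fr g$. By Mostow's theorem \cite{Mo}, nested completely reducible real algebraic groups are simultaneously self-adjoint for some inner product. For $\IT K\subseteq G$ this inner product is $\IT K$-invariant, so it is a multiple of the given one. Therefore $\fr g$ is reductive and
$$\fr g=\fr l\oplus\fr p,\qquad G=(G\cap\Un(V))\exp\fr p,$$
where $\fr l$ and $\fr p$ consist of the skew-adjoint and the self-adjoint elements of $\fr g$. So $G$ contains a map that is not conformal if and only if $\fr p\ne\IR I$.

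Let $\fr a$ be a maximal abelian subspace of $\fr p$, and choose $Z\in\fr a$ separating the weights of $\fr a$ on $V$. Let $W$ be the eigenspace of the largest eigenvalue of $Z$, and let $\pi$ be the orthogonal projection onto $W$. Note that $W=V$ only if $\fr p=\IR I$. Let $M$ be the centralizer of $\fr a$ in $G^0\cap\Un(V)$.

\begin{lemma}\label{lem:W}
The projection $\pi$ is a nonzero element of $\overline G$ of least rank. In the corresponding core $(W,C)$, the group $M|_W$ has finite index in $C$. Hence $G$ is round if and only if $M$ is transitive on the lines of $W$.
\end{lemma}

\begin{proof}
The map $\pi$ is a limit of multiples of $e^{tZ}$, so $\pi\in\overline G$. Let $N^\pm$ be the unipotent subgroups belonging to the positive and negative eigenvalues of $\ad Z$. Then $W$ is the fixed space of $N^+$, and $\pi n=\pi$ for $n\in N^-$. The Bruhat cell $N^-M\exp(\fr a)N^+$ is dense in $G^0$, so $\pi g|_W\in\IR M|_W$ for $g\in G^0$.

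Each of the finitely many cosets of $G^0$ in $G$ contains a unitary element $m_j$ normalizing $\fr a$ and $N^+$. Such an element commutes with $\pi$. Thus $\pi g|_W\in\bigcup_j\IR m_jM|_W$ for all $g\in\overline G$. If $\tau\in\overline G$ is nonzero, then $\pi k_1\tau k_2|_W$ is nonzero for suitable $k_1,k_2\in K$, hence invertible. So $\tau$ has rank at least $\dim W$, and $C=\bigcup_jm_jM|_W$. The last assertion follows because the projective space of $W$ is connected.
\end{proof}

\subsection{Groups containing $K$}
Let $\IF=\IC$ again. By Schur's lemma, the Lie algebra of an admissible real algebraic group $G$ is $\IC I\oplus\fr s$, where $\fr s\supseteq\fr k$ is a real semisimple subalgebra of $\fr{sl}(V)$. Conversely, every such $\fr s$ arises in this way, since semisimple linear Lie algebras are algebraic. We say that $\fr s$ is \emph{complex} if $i\fr s=\fr s$.

\begin{example}\label{ex}
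Lemma~\ref{lem:W} gives the following.
\begin{itemize}
\item[(i)] If $\fr s$ is complex or split, then $W$ is the highest weight line. So $G$ is round.
\item[(ii)] Let $\fr s=\fr{sl}_n(\IH)$, $n\ge2$, act on $\Sym^d\IC^{2n}$. This module is irreducible under $\fr{sp}(n)$. Here $W=\Sym^d\IC^2$ and $M$ acts as $\IT\cdot\SU(2)$. So $G$ is round if and only if $d=1$.
\item[(iii)] Let $\fr s=\fr{so}(2n+1,1)$, $n\ge3$, act on the module with highest weight $(d/2,\dots,d/2,\pm d/2)$. Its restriction to $\fr{so}(2n+1)$ is $\Delta_{n,d}$. Here $M$ acts on $W$ as $\IT\cdot\Spin(2n)$, with highest weight $d$ times a half-spin weight. The orbit of the highest weight line has complex dimension $n(n-1)/2$, while $\dim W\ge2^{n-1}$, with equality only for $d=1$. So $G$ is round if and only if $(n,d)=(3,1)$.
\item[(iv)] Let $V=V_1\otimes V_2$ and $K=K_1\otimes K_2$, with $\dim V_j\ge2$, and let $\fr s=\fr{sl}(V_1)\oplus\fr k_2$. Then $W=v\otimes V_2$ for some $v\in V_1$. So $G$ is round if and only if $K_2$ is transitive on the lines of $V_2$.
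\item[(v)] In (iv), suppose $K_1=\Sp(n)$ acts on $V_1=\IC^{2n}$, $n\ge2$, and take $\fr s=\fr{sl}_n(\IH)\oplus\fr k_2$ instead. Then $W=\IC^2\otimes V_2$, and $M$ preserves the rank of tensors in $W$. So $G$ is not round.
\end{itemize}
\end{example}

Let $\mathbf S$ be a simply connected complex semisimple group with a fixed maximal torus and system of positive roots. Let $B^-$ be the Borel subgroup belonging to the negative roots. For a weight $\mu$, viewed as a character $b\mapsto b^\mu$ of $B^-$, put
\begin{equation}\label{eq:BW}
R_\mu=\{\phi\in\IC[\mathbf S]:\phi(bg)=b^\mu\phi(g)\text{ for all }b\in B^-,\ g\in\mathbf S\}.
\end{equation}
By the Borel--Weil theorem, $R_\mu\ne0$ exactly when $\mu$ is dominant. In that case right translations make $R_\mu$ the irreducible module with highest weight $\mu$. Write $\mu\preceq\lambda$ if both $\mu$ and $\lambda-\mu$ are dominant. The next observation is due to Dynkin \cite{Dy}.

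\begin{lemma}\label{lem:sub}
Let $\fr k$ be a compact semisimple subalgebra of the Lie algebra of $\mathbf S$. If $\fr k$ is irreducible on $R_\lambda$ and $\mu\preceq\lambda$, then $\fr k$ is irreducible on $R_\mu$.
\end{lemma}

\begin{proof}
Otherwise $R_\mu$ contains two independent eigenvectors of a Borel subalgebra of $\fr k_\IC$. Multiply both by one such eigenvector in $R_{\lambda-\mu}$. Since $\IC[\mathbf S]$ is a domain, we obtain two independent eigenvectors in $R_\lambda$, a contradiction.
\end{proof}

The following list can also be extracted from the tables in \cite{Dy}. We give a direct argument.

\begin{lemma}\label{lem:list}
Let $K$ be simple. Let $\fr s\supseteq\fr k$ be a noncompact real semisimple subalgebra of $\fr{sl}(V)$. Then one of the following holds.
\begin{itemize}
\item[{\rm (a)}] $\fr s$ is complex or split.
\item[{\rm (b)}] $\fr s$ is as in Example~\ref{ex}{\rm(ii)}, and $\fr k=\fr{sp}(n)$ if $d\ge2$.
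\item[{\rm (c)}] $\fr s$ is as in Example~\ref{ex}{\rm(iii)}, and $\fr k=\fr{so}(2n+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
A tensor product of two $\fr k$-modules $V_1,V_2$ of dimension greater than one is reducible. This is clear if one of them is trivial. Otherwise each $\End V_j$ contains $\IC\oplus\fr k_\IC$, so $\End(V_1\otimes V_2)$ contains two independent invariants. It follows that
\begin{equation}\label{eq:simple}
\text{every complex semisimple algebra between $\fr k_\IC$ and $\fr{sl}(V)$ is simple.}
\end{equation}
In particular $\fr s'=\fr s+i\fr s$ is simple. Since $\fr s\cap i\fr s$ is an ideal of $\fr s'$, either $\fr s$ is complex or it is a real form of $\fr s'$. Assume that it is a real form and is not split.

Let $\lambda$ be the highest weight of $V$ for $\fr s'$. Let $\theta$ be the complex linear extension of the Cartan involution $X\mapsto-X^*$ of $\fr s$. If $0\ne\mu\preceq\lambda$, then $\theta$ does not fix the isomorphism class of $R_\mu$. Indeed, an intertwining operator would commute with $\fr k$, so it would be scalar by Lemma~\ref{lem:sub}, and $\theta$ would be trivial. In particular $\theta$ is outer. The real forms that are not split and have an outer Cartan involution are
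$$\fr e_{6(-26)},\qquad \fr{sl}_n(\IH)\ \ (n\ge2),\qquad \fr{so}(p,q)\ \ (p>q\text{ odd},\ p+q\ge8).$$

For $\fr e_{6(-26)}$ we have $\fr k\subseteq\fr f_4$. The fundamental modules moved by $\theta$ are the two of dimension $27$ and their exterior squares. Since $27=26+1$ under $\fr f_4$, all four are reducible under $\fr k$. So this case does not occur.

For $\fr{sl}_n(\IH)$ we have $\fr k\subseteq\fr{sp}(n)$, which is reducible on $\bigwedge^j\IC^{2n}$ for $2\le j\le2n-2$. The sum of the two remaining fundamental weights is fixed by $\theta$. So $V$ is $\Sym^d\IC^{2n}$ or its dual, and these differ by the automorphism $\theta$. If $d\ge2$, then $\fr k$ is irreducible on $\Sym^2\IC^{2n}\cong\fr{sp}(n)_\IC$, which contains $\fr k_\IC$. Hence $\fr k=\fr{sp}(n)$.

For $\fr{so}(p,q)$ we have $\fr k\subseteq\fr{so}(p)\oplus\fr{so}(q)$, so $q=1$ by \eqref{eq:simple}. Write $p=2n+1$, $n\ge3$. The only fundamental weights moved by $\theta$ are the two half-spin weights, and their sum is fixed. So $\lambda$ is a multiple of one of them, and $\fr k$ is irreducible on $\Delta_{n,1}$.

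Put $Y=\IR^{2n+1}$. As $\End\Delta_{n,1}\cong\bigwedge^{\rm even}Y_\IC$, Hodge duality shows that $\fr k$ has no nonzero invariant $j$-form on $Y$ for $0<j<2n+1$. Take a basis $(X_j)$ of $\fr k$ that is orthonormal for an invariant inner product, and put $[y,y']=\sum_j\langle X_jy,y'\rangle X_j$ for $y,y'\in Y$. The obstruction to the Jacobi identity on $\fr k\oplus Y$ is the invariant $4$-form $\sum_jX_j\wedge X_j$, which vanishes. This classical construction of Cartan therefore gives a compact simply connected symmetric space with isotropy module $Y$. Its real cohomology $(\bigwedge Y^*)^{\fr k}$ is that of a sphere. By \cite[Theorem~1]{Wo}, such a space is a round sphere or $\SU(3)/\SO(3)$. Since $\dim Y\ge7$, it is a sphere, and $\fr k=\fr{so}(2n+1)$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $K=\SU(m)\otimes\SU(n)$ with $m,n\ge2$ and $(m,n)\ne(2,2)$. Let $G$ be an admissible real algebraic group. Then $\fr l$ is $\fr k+i\IR I$ or $\fr u(V)$. If $\fr p\ne\IR I$, then $\fr s$ is complex or, after possibly interchanging the factors, $\fr s=\fr{sl}_m(\IC)\oplus\fr{su}(n)$.
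\end{lemma}

\begin{proof}
Let $\cH_r$ be the space of $r\times r$ hermitian matrices of trace zero. The hermitian operators on $V$ split into four pairwise non-isomorphic irreducible real $K$-modules
$$\IR I,\qquad\cH_m\otimes I,\qquad I\otimes\cH_n,\qquad Q=\cH_m\otimes\cH_n .$$
Both $i\fr l$ and $\fr p$ are sums of some of these, which proves the first claim. If $iQ\subseteq\fr l$, then $\fr l=\fr u(V)$, and $\fr p\ne\IR I$ forces $\fr g=\End V$. Suppose $Q\subseteq\fr p$ and, say, $n\ge3$. In the identity $[A\otimes B,A'\otimes B]=[A,A']\otimes B^2$ we can choose $B\in\cH_n$ with $B^2$ not scalar, so again $iQ\subseteq\fr l$. In the remaining cases $\fr l=\fr k+i\IR I$, and $\fr p$ is the sum of $\IR I$ and one or both of the middle summands.
\end{proof}

\subsection{The case of a complex Lie algebra}
We need the following result of Gichev \cite[Corollary~1]{Gi}: \emph{if a compact connected group acts irreducibly on a complex space of dimension greater than one, then every orbit meets every linear hyperplane.} It will allow us to place a point of a given segment on the repelling hyperplane of a preserver. The powers of that preserver then stretch the segment.

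\begin{proposition}\label{prop:cx}
Let $\Gamma$ be the semigroup of bijective preservers of parallel pairs of a $K$-invariant norm. If the Lie algebra $\fr g$ of $G=\Gamma^z$ is complex, then the norm is strictly convex.
\end{proposition}

\begin{proof}
Suppose $(x,y)$ is a linearly independent TEA pair.

\smallskip
{\bf Step 1}: $\Gamma$ has interior points in $G$.

Put $\fr k_1=\fr k+\IC I$. The real span of $\Ad(G)\fr k_1$ is an ideal of the reductive algebra $\fr g$. A complementary ideal commutes with $\fr k$, so it consists of scalars and is zero. Hence, for each proper real subspace $\fr v$ of $\fr g$, the set $\{g:\Ad(g)\fr k_1\subseteq\fr v\}$ is a proper Zariski closed subset of $G$. It therefore contains no translate of $\Gamma$. So we can choose $\gamma_1,\dots,\gamma_r\in\Gamma$ successively with
$$\sum_{j=1}^r\Ad(\gamma_1\cdots\gamma_j)\fr k_1=\fr g .$$
The map $(k_1,\dots,k_r)\mapsto\gamma_1k_1\cdots\gamma_rk_r$ from $(\IC^*K)^r$ to $G$ is then a submersion at the identity, and it takes values in $\Gamma$.

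The interior of $\Gamma$ is stable under multiplication by $\Gamma$ on either side. Taking powers, we see that it meets $G^0$. Let $\mathbf S$ be the simply connected group with Lie algebra $\fr s$, and let $\widetilde K\subseteq\mathbf S$ be the compact connected subgroup with Lie algebra $\fr k$. The elements of $\mathbf S$ acting as interior points of $\Gamma$ form a nonempty open set $\Omega$, and $\Omega\widetilde K=\Omega$.

\smallskip
{\bf Step 2}: Choice of an element to be iterated.

Take a regular semisimple $\gamma\in\Omega$, and decompose $V$ into weight spaces for the maximal torus containing it. After a small perturbation within this torus, we may assume the following: for any two distinct weights $\eta,\eta'$, the number $\gamma^{\eta-\eta'}$ has modulus different from $1$, and none of its positive powers is real. Call a root $\alpha$ positive if $|\gamma^\alpha|>1$. The highest weight $\lambda$ then satisfies $|\gamma^\lambda|>|\gamma^\eta|$ for all other weights $\eta$.

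Let $u$ be a highest weight vector, and let $\xi(v)u$ denote the component of $v\in V$ of weight $\lambda$. Put $\phi_v(g)=\xi(gv)$. Then $v\mapsto\phi_v$ is an isomorphism of $V$ onto the module $R_\lambda$ of \eqref{eq:BW}.

\smallskip
{\bf Step 3}: There are $t>0$ and $g_0\in\Omega$ such that $z=x+ty$ satisfies
\begin{equation}\label{eq:g0}
\phi_z(g_0)=0,\qquad d\phi_z(g_0)\ne0,\qquad\phi_y(g_0)\ne0.
\end{equation}

Since $\mathbf S$ is semisimple and simply connected, $\IC[\mathbf S]$ is a unique factorization domain whose units are the nonzero constants \cite{Po}. Write $\phi_x=p\phi_1$ and $\phi_y=p\phi_2$ with $\phi_1,\phi_2$ coprime. Left translations by the connected group $B^-$ fix each irreducible factor of $\phi_x\phi_y$ up to a scalar. Hence $\phi_1,\phi_2\in R_\mu$ and $p\in R_{\lambda-\mu}$ for some $\mu\preceq\lambda$.

As $\phi_1,\phi_2$ are independent, $\dim R_\mu\ge2$. By Lemma~\ref{lem:sub}, $\widetilde K$ is irreducible on $R_\mu$. Apply Gichev's result to the orbit of $\phi_1+t\phi_2$ and the kernel of evaluation at $\gamma$. It shows that for every $t$ the hypersurface $D_t=\{\phi_1+t\phi_2=0\}$ meets $\gamma\widetilde K\subseteq\Omega$.

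An irreducible factor of $\phi_y$ divides $\phi_1+t\phi_2$ for at most one $t$. The nonconstant regular function $h=\phi_x/\phi_y$ on $\{\phi_y\ne0\}$ has finitely many critical values. So we can choose $t>0$ such that $\{\phi_y\ne0\}\cap D_t$ is dense in $D_t$ and $-t$ is a regular value of $h$. Take $g_0\in D_t\cap\Omega$ with $\phi_y(g_0)\ne0$. Since $\phi_z=(h+t)\phi_y$ near $g_0$, we obtain \eqref{eq:g0}.

\smallskip
{\bf Step 4}: There is a plane in which all pairs are parallel.

By \eqref{eq:g0} there is a holomorphic curve $g(s)\in\Omega$, defined for small $s\in\IC$, with $g(0)=g_0$ and $\xi(g(s)z)=s$. Among the nonzero weight components of $g_0z$, let $u'$ be the one whose weight $\nu$ has the largest $|\gamma^\nu|$. Then $\nu\ne\lambda$. So $q=\gamma^{\nu-\lambda}$ satisfies $|q|<1$, and the powers of $|q|/q$ are dense in $\IT$.

Fix $c\in\IC$. For large $j$ put
$$T_j=(\gamma^\nu)^{-j}\,\gamma^jg(cq^j)\in\Gamma .$$
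Consider the weight components of $T_jz$. The component of weight $\lambda$ equals $cu$, and that of weight $\nu$ tends to $u'$. Those of weight $\eta$ with $|\gamma^\eta|<|\gamma^\nu|$ tend to zero. If $|\gamma^\nu|<|\gamma^\eta|<|\gamma^\lambda|$, then the component of $g(cq^j)z$ of weight $\eta$ is $O(|q|^j)$. So the corresponding component of $T_jz$ is $O(|\gamma^{\eta-\lambda}|^j)$, which also tends to zero. Since $q^jT_j=(\gamma^\lambda)^{-j}\gamma^jg(cq^j)$, we conclude that
$$T_jz\to u'+cu\qquad\text{and}\qquad q^jT_jy\to\phi_y(g_0)u .$$

For $r>0$ the vectors $z$ and $z+r|q|^jy$ are nonnegative combinations of $x$ and $y$. They are parallel, and hence so are
$$T_jz\qquad\text{and}\qquad T_jz+r(|q|/q)^j\,q^jT_jy .$$
Passing to subsequences, we find that $u'+cu$ is parallel to $u'+(c+r\zeta\phi_y(g_0))u$ for all $r>0$ and $\zeta\in\IT$. Thus $u'+cu$ and $u'+c'u$ are parallel for all $c,c'\in\IC$. By homogeneity and continuity, all pairs in the plane spanned by $u,u'$ are parallel. This contradicts \eqref{eq:smooth}.
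\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
\emph{Sufficiency.} Suppose $K$ satisfies the stated conditions. Consider a $K$-invariant norm with an independent parallel pair $x,y$, and assume that $\Gamma$ contains a map that is not conformal. Then $G=\Gamma^z$ has $\fr p\ne\IR I$. By Proposition~\ref{prop:cx}, $\fr s$ is not complex.

In case (b), apply Lemma~\ref{lem:list}. If $\fr s$ were split, $V$ would have an $\fr s$-invariant real form, and $K$ would preserve a nonzero symmetric bilinear form. The only possibility left is $\fr s=\fr{sl}_n(\IH)$ acting on $\IC^{2n}$. Then $G$ is round and $\dim W=2$. So \eqref{eq:wedge} holds for some $\sigma\in\overline G$, whose rank is at least two by Lemma~\ref{lem:W}. But $\bigwedge^2V$ is irreducible under $G$, so the vectors $gx\wedge gy$ span it. Thus $\bigwedge^2\sigma=0$, a contradiction.

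In case (a) we have $(m,n)\ne(2,2)$, since $\SU(2)\otimes\SU(2)$ preserves the quadratic form $\det$. View $V$ as the space of $m\times n$ matrices. By Lemma~\ref{lem:tensor} we may assume that $\fr s=\fr{sl}_m(\IC)\oplus\fr{su}(n)$, so $G$ is round. Up to an invertible factor on the left, the map $\sigma$ in \eqref{eq:wedge} is $X\mapsto AXB$ with $A\ne0$ and $B$ unitary. It follows that $ux$ and $uy$ are dependent for every row vector $u$.

Write $uy=h(u)\,ux$ with $h$ rational and homogeneous of degree zero. If $x$ had rank at least two, the denominator of $h$ would divide two independent linear forms. Then $h$ would be constant, contrary to the independence of $x,y$. So $x$, and likewise $y$, has rank one, and they have the same row space. But the norm is Euclidean on the matrices whose rows lie in a given line. This contradicts the choice of $x,y$.

\smallskip
\emph{Necessity.} Suppose first that $K$ preserves a nonzero symmetric bilinear form. Then we may take $V=\IC^n$ and $K\subseteq\SO(n)$. Identify $a+ib$ with the real $n\times2$ matrix $[a\,|\,b]$, and use the trace norm. Multiplication by a complex unit is right multiplication by a rotation, so this is a $K$-invariant complex norm. Its TEA pairs are the pairs $(QP_1,QP_2)$ with $Q^tQ=I_2$ and $P_1,P_2$ positive semidefinite. So it is not strictly convex, and its parallel pairs are the pairs
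$$(QA_1,QA_2),\qquad Q^tQ=I_2,\quad\det A_1\ge0,\quad\det A_2\ge0 .$$
If $T\in\GL_n(\IR)$, then $TQ=Q_1P$ with $Q_1^tQ_1=I_2$ and $P$ positive definite. Hence $T$ preserves parallel pairs, and $K$ is not rigid.

Now let $K$ be rigid. By Proposition~\ref{prop:dich}(a), every admissible real algebraic group with $\fr p\ne\IR I$ is round. If $K$ is simple, Example~\ref{ex}(ii),(iii) excludes the two families in (b), except for $\Delta_{3,1}$. That module carries an invariant symmetric form, so it has been excluded already.

If $K$ is not simple, then $V=V_1\otimes V_2$ and $K=K_1\otimes K_2$ with $\dim V_j\ge2$. By Example~\ref{ex}(iv), each $\IT K_j$ is transitive on the unit sphere of $V_j$. By the classification of transitive actions on spheres \cite{MS,Bo}, $K_j$ is either $\SU(V_j)$ or $\Sp(n)$ with $2n=\dim V_j\ge4$. Example~\ref{ex}(v) excludes the latter. So (a) holds.
\end{proof}

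It remains to pass from conformal maps to isometries. The next result holds over both fields.

\begin{proposition}\label{prop:isom}
If $K$ is rigid and a $K$-invariant norm is not strictly convex, then $\Gamma=\{ch:c>0,\ h\in H\}$ for a compact group $H$ with $\IT K\subseteq H\subseteq\Un(V)$ that is not transitive on the Euclidean unit sphere. Moreover, for every $K$ the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] For every $K$-invariant norm that is not strictly convex, $\Gamma$ consists of scalar multiples of isometries.
\item[{\rm (b)}] $K$ is rigid, and every compact group between $\IT K$ and $\Un(V)$ either is transitive on the Euclidean unit sphere or has the same orbits as $\IT K$.
\end{itemize}
\end{proposition}

\begin{proof}
The compact semigroup $H=\Gamma\cap\Un(V)$ is a group, and it is not transitive by Lemma~\ref{lem:trans}. This proves the first assertion and (b)$\Rightarrow$(a).

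Since isometries are unitary, (a) implies that $K$ is rigid. Suppose that a compact group $H$ between $\IT K$ and $\Un(V)$ is not transitive, and that $h_0v\notin\IT Kv$ for some $h_0\in H$ and some $v$ with $|v|=1$. We show that (a) fails. Choose $w\notin Hv$ with $|w|=1$, and let $\beta(x)=\max_{h\in H}\operatorname{Re}\langle x,hw\rangle$. This is a norm with $\beta(v)<1=\beta(w)$. Fix $c>1$ with $c\beta(v)<1$, and put
$$N_0(x)=\max\{|x|,c\beta(x)\},\qquad O=\{x:c\beta(x)<|x|\}.$$
The orbit $Hw$ has positive codimension in the sphere. So there is $w'\ne0$ orthogonal, for $\operatorname{Re}\langle\cdot,\cdot\rangle$, to $w$ and to the tangent space of $Hw$ at $w$. For small real $t$, the point of $Hw$ nearest to $w+tw'$ is $w$, and hence $N_0(w+tw')=c$. Thus the $H$-invariant norm $N_0$ is not strictly convex.

Take a smooth $\IT K$-invariant function $\psi\ge0$ on the Euclidean sphere, supported in the open cone $O$, with $\psi(v)=1$ and $\psi(h_0v)=0$. Extend it to be positively homogeneous of degree one, and let $N=N_0+\delta\psi$. For small $\delta>0$, the Hessian of $N$ at each $x\in O$ is positive semidefinite with kernel $\IR x$. Near every nonzero point outside $O$ we have $N=N_0$. So $N$ is a $K$-invariant norm. For either norm, the segment joining an independent TEA pair misses $O$. Hence $N$ and $N_0$ have the same TEA pairs, and $h_0$ preserves them. But $N(h_0v)\ne N(v)$ and $|\det h_0|=1$, so $h_0$ is not a multiple of an isometry of $N$.
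\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
(a) All modules of simple groups excluded in Theorem~\ref{thm:complex} are self-dual, so $K$ is rigid. Let $H$ be as in Proposition~\ref{prop:isom}. If $K$ is maximal, then $H^0=\IT K$, so $H$ normalizes $K$. As $V$ is not self-dual, $\fr k$ has type $A_r$, $D_{2r+1}$ or $E_6$, and its outer automorphisms send $V$ to its dual. Thus each element of $H$ induces an inner automorphism, and $H=\IT K$ by Schur's lemma.

(b) Here $m,n\ge2$, since the norm is not strictly convex. The group $K=\SU(m)\otimes\SU(n)$ is rigid, and $H^0=\IT K$ by Lemma~\ref{lem:tensor}. So $H$ normalizes $K$. The automorphisms of $\fr k$ fixing the class of $V$ are generated by the inner ones and, if $m=n$, the interchange of the factors. The latter is induced by transposition, and Schur's lemma gives the stated forms.
\end{proof}

\section{Results on real spaces}\label{sec:real}

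Now let $\IF=\IR$. Here roundness is the only obstruction, and the question can be decided for each individual map. Recall that Lemma~\ref{lem:W} expresses roundness in terms of the Lie algebra.

\begin{theorem}\label{thm:real}
Let $T\in\GL(V)$, and let $G$ be the smallest real algebraic group containing $T$, $K$ and the nonzero scalars. Then $T$ preserves the parallel pairs of some $K$-invariant norm that is not strictly convex if and only if $G$ is not round. Consequently, $K$ is rigid if and only if every admissible real algebraic group with $\fr p\ne\IR I$ is round.
\end{theorem}

We apply this criterion to two classes of groups.

\begin{theorem}\label{thm:symm}
Let $\fr f=\fr k\oplus V$ be a Cartan decomposition of a noncompact simple real Lie algebra, and let $K=\exp(\ad\fr k)|_V$. Suppose $T$ is a bijective linear map preserving the parallel pairs of a $K$-invariant norm on $V$ that is not strictly convex. Then $T=c\,\alpha|_V$, where $c>0$ and $\alpha$ is an automorphism of $\fr f$ preserving $\fr k$ and $V$. If the restricted root system is not of type $D_{2r}$, $r\ge2$, then $T$ is a scalar multiple of an isometry.
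\end{theorem}

This covers rectangular matrices over $\IR$, $\IC$ and $\IH$ under unitary equivalence (except real $2\times2$ matrices), and hermitian matrices of trace zero over $\IR$, $\IC$ and $\IH$ under unitary similarity. It also covers the adjoint representations of all compact simple groups.

\begin{theorem}\label{thm:simple}
Suppose $K$ is simple and $V_\IC$ is irreducible. Then $K$ fails to be rigid exactly in the following cases.
\begin{itemize}
\item[{\rm (a)}] $\fr k=\fr{sp}(n)$ and $V_\IC=\Sym^d\IC^{2n}$, where $n\ge2$ and $d\ge4$.
\item[{\rm (b)}] $\fr k=\fr{so}(2n+1)$ and $V_\IC=\Delta_{n,d}$, where $n\ge4$ is even and $(n,d)\ne(4,1)$.
\end{itemize}
\end{theorem}

The real theory also settles the problem for TEA pairs on complex spaces. The condition on symmetric forms then disappears.

\begin{corollary}\label{cor:tea}
Let $V$ be complex and $K\subseteq\SU(V)$. The following are equivalent.
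\begin{itemize}
\item[{\rm (i)}] For every $K$-invariant norm that is not strictly convex, every complex linear bijection preserving TEA pairs is conformal.
\item[{\rm (ii)}] $K$ satisfies {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:complex}, or $K$ is $\Spin(7)$ acting on $\IC^8$.
\end{itemize}
\end{corollary}

We begin with two lemmas. The first appears in \cite{MMPS}; we include a short proof.

\begin{lemma}\label{lem:tea}
A linear bijection $T$ of a real normed space preserves parallel pairs if and only if it preserves TEA pairs.
\end{lemma}

\begin{proof}
Suppose $T$ preserves parallel pairs, and let $(x,y)$ be an independent TEA pair. The vectors $z_t=T((1-t)x+ty)$, $0\le t\le1$, are nonzero and pairwise parallel. For $s$ close to $t$ we have $\|z_s-z_t\|<\|z_s\|+\|z_t\|$, so $(z_s,z_t)$ is a TEA pair. Thus $t\mapsto\|z_t\|$ is locally affine, hence affine, and $(Tx,Ty)$ is a TEA pair. Dependent TEA pairs and the converse are clear.
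\end{proof}

\begin{lemma}\label{lem:nodal}
Let $f$ be a nonzero linear functional on $V$. If $f(kx)f(ky)\ge0$ for all $k\in K$, then $x$ and $y$ are linearly dependent.
\end{lemma}

\begin{proof}
Assume $x\ne0$, and give $K$ a bi-invariant Riemannian metric. The Casimir operator on $V$ is symmetric and commutes with $K$, so it is scalar. Hence $\phi(k)=f(kx)$ and $\psi(k)=f(k(x+y))$ are eigenfunctions of the Laplacian on $K$ with the same eigenvalue. By irreducibility $\phi\ne0$, and by hypothesis $\psi(k)\ne0$ whenever $\phi(k)\ne0$. So every nodal domain of $\phi$, that is, every component of $\{\phi\ne0\}$, lies in a nodal domain of $\psi$.

On a closed connected orientable manifold, two eigenfunctions with the same eigenvalue are proportional as soon as a nodal domain of one lies in a nodal domain of the other \cite[Lemma~1]{Gi}. Thus $\phi=c\psi$, and irreducibility gives $x=c(x+y)$.
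\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If $G$ is not round, apply Proposition~\ref{prop:dich}(a). Suppose that $G$ is round and that $T$ preserves the parallel pairs of a $K$-invariant norm. The semigroup $S$ generated by $T$, $K$ and the nonzero scalars has $S^z=G$, so it is round by Lemma~\ref{lem:core}. Let $\sigma\in\overline S$ be given by Proposition~\ref{prop:dich}(b). By Lemma~\ref{lem:tea}, $\sigma$ preserves TEA pairs.

Let $(x,y)$ be a TEA pair. The range of $\sigma$ is strictly convex, so for each $k\in K$ the vectors $\sigma kx$ and $\sigma ky$ are nonnegative multiples of one vector. Hence any nonzero functional of the form $f=f_0\circ\sigma$ satisfies the hypothesis of Lemma~\ref{lem:nodal}. So $x,y$ are dependent, and the norm is strictly convex. The last assertion follows from the first and Proposition~\ref{prop:dich}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symm}]
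The group $K$ is irreducible on $V$. We take the Killing form $B$ of $\fr f$ as the inner product on $V$.

\smallskip
{\bf Step 1}: $K$ is rigid.

Let $G$ be an admissible real algebraic group that is not round, and use the notation of Lemma~\ref{lem:W}. By Theorem~\ref{thm:real} it suffices to show that $W=V$. Let $\fr m$ be the Lie algebra of $M|_W$, and put $\fr c=\IR I+\fr m$.

Take any unit vector $w\in W$. Its $M$-orbit is not open in the unit sphere of $W$, so there is a unit vector $w'\in W$ orthogonal to $\fr cw$. The elements of $\fr m$ are skew-symmetric, and so
\begin{equation}\label{eq:ab}
\langle\fr ca,b\rangle=0\quad\text{for every orthonormal basis $a,b$ of }\IR w+\IR w'.
\end{equation}

Let $X,Y\in\fr k$. By Lemmas~\ref{lem:core} and~\ref{lem:W}, for small $s,t$ the operator $F(s,t)=\pi e^{sX}e^{tY}|_W$ lies in the Lie group $\IR^*C$, whose Lie algebra is $\fr c$. Therefore $F(s,0)^{-1}\partial_tF(s,0)\in\fr c$. Taking the value and the derivative at $s=0$, we get
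\begin{equation}\label{eq:XY}
\pi Y|_W\in\fr c\qquad\text{and}\qquad\pi X(I-\pi)Y|_W\in\fr c .
\end{equation}
The first relation gives $B(Y,[w,w'])=\langle Yw,w'\rangle=0$ for all $Y\in\fr k$. So $[w,w']=0$, and $w,w'$ lie in a maximal abelian subspace $\fr b$ of $V$.

Write $V=\fr b\oplus\bigoplus_{\beta>0}V_\beta$ according to the restricted roots. For $a\in\fr b$ we have $\fr ka=\bigoplus_{\beta(a)\ne0}V_\beta$. Since there are finitely many roots, we can choose the basis in \eqref{eq:ab} so that $\fr ka=\fr kb\supseteq\fr kw$. On the other hand, \eqref{eq:ab} and the second relation in \eqref{eq:XY} give
$$\langle(I-\pi)Ya,(I-\pi)Xb\rangle=0\qquad\text{for all }X,Y\in\fr k .$$
Thus $(I-\pi)\fr ka$ is orthogonal to itself, and $\fr kw\subseteq W$. As $w$ was arbitrary, $W$ is $K$-invariant. Hence $W=V$.

\smallskip
{\bf Step 2}: The group $H$ of Proposition~\ref{prop:isom} acts by automorphisms of $\fr f$.

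Let $h\in\Un(V)$ normalize $\fr k$, and extend it to $\fr f$ by conjugation on $\fr k$. The extension preserves the brackets on $\fr k\times\fr k$ and $\fr k\times V$. It also preserves $B$, because $B(X,Y)=\tr_{\fr k}(\ad X\ad Y)+\tr_V(XY)$ on $\fr k$. The bracket on $V\times V$ is determined by $B(X,[v,v'])=\langle Xv,v'\rangle$. So the extension is an automorphism of $\fr f$.

We now use the holonomy theorem of Simons \cite{Si}: \emph{if a compact connected irreducible orthogonal group is not transitive on the unit sphere, then it fixes every algebraic curvature tensor with values in its Lie algebra.} It applies to $H^0$ and the tensor $R(v,v')=-\ad[v,v']|_V$, whose values span $\fr k$. So $H^0$ normalizes $\fr k$ and acts by automorphisms of $\fr f$. All derivations of $\fr f$ are inner, whence $H^0=K$. Then all of $H$ normalizes $\fr k$, which proves the claim.

\smallskip
{\bf Step 3}: Isometries.

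Let $h\in H$, and fix a maximal abelian subspace $\fr b\subseteq V$. After multiplying $h$ by an element of $K$, we may assume that $h\fr b=\fr b$. Then $h|_{\fr b}$ is an automorphism of the restricted root system. Outside type $D_{2r}$, the automorphism group of an irreducible root system is generated by the Weyl group and $-I$. So after multiplying by an element of $\pm K$ we may assume that $h$ fixes $\fr b$ pointwise. Every vector of $V$ has the form $kb$ with $k\in K$ and $b\in\fr b$, and $hkb=(hkh^{-1})b\in Kb$. Hence $h$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $G$ be an admissible real algebraic group with $\fr p\ne\IR I$. Since $V_\IC$ is irreducible, $\fr g=\IR I\oplus\fr s$ with $\fr s$ semisimple and noncompact. Apply Lemma~\ref{lem:list} to $V_\IC$. The algebra $\fr s$ consists of real operators, so it is not complex. If it is split, then $\dim W=1$ and $G$ is round. By Theorem~\ref{thm:real}, $K$ fails to be rigid exactly when $\fr k$ lies in one of the algebras of Example~\ref{ex}(ii),(iii), this algebra preserves $V$, and $M$ is not transitive on the lines of the real space $W$.

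Such an algebra $\fr s$ preserves $V$ if and only if the $\fr s$-module $V_\IC$ is isomorphic to its complex conjugate. Indeed, an antilinear intertwining operator commutes with $\fr k$, so it is a multiple of the conjugation of $V_\IC$.

For $\fr{sl}_n(\IH)$, the module $\Sym^d\IC^{2n}$ is self-conjugate. It is quaternionic for odd $d$, so $d$ must be even. Then $M$ acts on $W$ as $\SO(3)$ in dimension $d+1$, which is transitive on lines exactly when $d=2$. This gives (a).

For $\fr{so}(2n+1,1)$, complex conjugation interchanges the two half-spin weights if $n$ is odd and fixes them if $n$ is even. So the algebra preserves $V$ exactly when $n$ is even. By \cite{MS,Bo}, $\Spin(2n)$ with $n\ge4$ is transitive on the unit sphere of a real module only in dimension $2n$. For $W$ this happens exactly when $(n,d)=(4,1)$, and then the action is transitive. This gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tea}]
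Regard $V$ as a real space with the irreducible group $\IT K$. The cores of an admissible group of complex linear maps are the same over both fields. So is roundness, because $C$ contains $\IT$. By Lemma~\ref{lem:tea}, Theorem~\ref{thm:real} and Proposition~\ref{prop:dich}(a), condition (i) says that every admissible real algebraic group of complex linear maps with $\fr p\ne\IR I$ is round.

For simple $K$, Lemma~\ref{lem:list} and Example~\ref{ex} show that this is equivalent to (ii). If $K$ is not simple, it forces $K=\SU(m)\otimes\SU(n)$, as in the proof of Theorem~\ref{thm:complex}. Conversely, (i) holds for these groups by Theorem~\ref{thm:symm} with $\fr f=\fr{su}(m,n)$.
\end{proof}

\section{Final remarks and future study}

\begin{enumerate}
\item For a rigid group, a bijective linear map that preserves the parallel pairs of an invariant norm does so in both directions. This follows from Proposition~\ref{prop:isom} (it is trivial for strictly convex norms), and it fails for general norms \cite{KLPS}. In the real case, averaging the norm over the group $H$ of that proposition gives a norm with the same parallel pairs whose bijective preservers are exactly the nonzero multiples of its isometries.

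\item Two known exceptional cases now have a structural explanation. For the spectral norm on complex $2\times2$ matrices there are extra preservers of parallel pairs but none of TEA pairs \cite{LTWW1}. This reflects the symmetric form preserved by $\SU(2)\otimes\SU(2)$; compare Theorem~\ref{thm:complex} with Corollary~\ref{cor:tea}. For real $n\times n$ matrices, $n\ge3$, the restricted root system has type $D_n$. Changing the sign of a row accounts for all its diagram symmetries unless $n=4$. So the additional maps for real $4\times4$ matrices in \cite{KLPS} come from triality.

\item Neither standing assumption on $K$ can be dropped from Theorem~\ref{thm:real}. The $\ell_1$-norm on $\IR^n$ has a finite irreducible isometry group. Its parallel pairs are preserved by all monomial matrices, whose closure contains maps of rank one. The spectral norm on real $2\times2$ matrices is invariant under the connected reducible group $\SO(2)\otimes\SO(2)$. Its bijective preservers also have limits of rank one \cite{LTWW1}. It would be useful to have a version of the theorem for reducible groups, which would include the unitary similarity invariant norms on all square matrices.

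\item Over $\IR$ we have made the criterion explicit only for the two classes in Theorems~\ref{thm:symm} and~\ref{thm:simple}. A complete list would follow from a list of the real modules of reductive groups that stay irreducible under a connected compact subgroup.

\item A group that is not rigid can still have invariant norms with only the obvious preservers. By Theorem~\ref{thm:complex}, the local unitary group on a tensor product of three or more complex spaces of dimension at least two is never rigid. It remains to find the preservers for particular norms on such spaces, for example the injective and projective tensor norms.

\item Our arguments use finite dimensionality throughout. They do not answer the questions in \cite{KLPS} about $B(H)$ and norm ideals.
\end{enumerate}

\end{document}
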